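\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\tb}{t_{\mathbf b}}
\newcommand{\tf}{t_{\mathbf f}}
\newcommand{\xb}{x_{\mathbf b}}
\newcommand{\CS}{\mathcal S}
\newcommand{\CK}{\mathcal K}
\newcommand{\CN}{\mathcal N}
\newcommand{\CP}{\mathcal P}
\newcommand{\CX}{\mathcal X}

\begin{document}

\title[Large oscillations of the wall temperature]{The Boltzmann equation with large oscillations of a time-periodic wall temperature}
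\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cutoff Boltzmann equation, with hard or soft potentials, in a bounded $C^1$ domain with a diffusely reflecting wall. The wall temperature depends on time and ranges over an arbitrary compact subinterval of $(0,\infty)$. If the product of the total mass and the mean oscillation of the temperature is small, we construct a solution that has every period of the temperature. It is unique in a prescribed bounded class and attracts large-amplitude data exponentially, with constants independent of the period. For a sufficiently rarefied gas, the oscillation is therefore unrestricted. We also show that the smallness condition cannot be deleted: for a class of hard potentials and for every mass, some periodic wall temperature on a ball sustains two different periodic solutions.
\end{abstract}

\subjclass[2020]{35Q20, 35B10, 35B35, 35A02}
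\keywords{Boltzmann equation, diffuse reflection, time-periodic solutions, large temperature variation, exponential stability, non-uniqueness}
\maketitle
\tableofcontents

\section{Introduction}

Consider a gas in a bounded connected open set $\Om\subset\R^3$ of class $C^1$, with outward normal $n(x)$. The wall is at rest, and its temperature $\theta(t,x)$ is prescribed and periodic in time. We ask whether the gas settles into a periodic motion determined by its mass, when $\theta$ is far from every constant.

The distribution function $F(t,x,v)\ge0$ solves
\begin{equation}\label{BE}
\pa_tF+v\cdot\nabla_xF=Q(F,F),\qquad x\in\Om,\ v\in\R^3,
\end{equation}
where $Q(f,g)=Q^+(f,g)-\nu[f]g$ and
\[
Q^+(f,g)=\int_{\R^3}\int_{\mathbb S^2}Bf(u')g(v')\dd\omega\dd u,\qquad
\nu[f]=\int_{\R^3}\int_{\mathbb S^2}Bf(u)\dd\omega\dd u .
\]
Here $v'=v-[(v-u)\cdot\omega]\omega$ and $u'=u+[(v-u)\cdot\omega]\omega$. With $\phi$ the angle between $v-u$ and $\omega$, we assume
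\[
B=|v-u|^\gamma b(|\cos\phi|),\qquad -3<\gamma\le1,\qquad b\ge0,\qquad 0<\int_{\mathbb S^2}b\dd\omega<\infty .
\]
Let $\gamma_+,\gamma_-,\gamma_0$ be the parts of $\pa\Om\times\R^3$ where $n(x)\cdot v$ is positive, negative and zero. Diffuse reflection means
\begin{equation}\label{BC}
F|_{\gamma_-}=\mu_\theta\,j_F,\qquad
\mu_\theta=\frac{e^{-|v|^2/(2\theta)}}{2\pi\theta^2},\qquad
j_F=\int_{n(x)\cdot v>0}F\,n(x)\cdot v\dd v .
\end{equation}
The mass $M=\iint F\dd x\dd v$ is conserved. It plays the role of the inverse Knudsen number.

For a time-independent $\theta$ uniformly close to a constant, stable steady solutions were constructed by Esposito, Guo, Kim and Marra \cite{EGKM} when $0\le\gamma\le1$, and in \cite{DHWZ} when $-3<\gamma<0$. Duan, Wang and Zhang \cite{DWZ} obtained time-periodic solutions and their stability when $\theta$ is periodic and $\|\theta-1\|_{L^\infty}$ is small. These works use Guo's $L^2$--$L^\infty$ method \cite{Guo} around one global Maxwellian $\mu$. The recent results of Medina \cite{Me} on Maxwell boundary conditions and of Kim and Seo \cite{KS} on the Landau equation also require a uniformly small variation of $\theta$. Note that $\mu_\theta$ leaves the space $L^2(\mu^{-1}\dd v)$ once $\theta$ reaches twice the temperature of $\mu$.

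In this paper $\theta:\R\times\pa\Om\to[\theta_-,\theta_+]$ is measurable, and $0<\theta_-\le\theta_+$ are arbitrary. Let $\bar\theta(t)$ be the mean of $\theta$ over $(t,t+1)\times\pa\Om$, and define the mean oscillation
\[
[\theta]=\sup_{t\in\R}\frac1{|\pa\Om|}\int_t^{t+1}\!\!\int_{\pa\Om}|\theta(s,x)-\bar\theta(t)|\dd S\dd s\le\theta_+-\theta_- .
\]
We use the weight
\begin{equation}\label{weight}
w(v)=\jv^\beta e^{\zeta|v|^2},\qquad \jv=(1+|v|^2)^{1/2},\qquad\beta>0,\qquad 0<\zeta<\frac1{2\theta_+}.
\end{equation}
Solutions are understood in the mild sense. Thus $wF$ is bounded on compact time intervals, and $F$ is absolutely continuous and satisfies \eqref{BE} along almost every segment of free flight. Its values on these segments define its time slices and traces, and the traces satisfy \eqref{BC}.

Our first result gives existence and uniqueness.

\begin{theorem}\label{thm1}
Let $-3<\gamma\le1$, $0<\theta_-\le\theta_+$ and $\bar M>0$, and let $w$ be as in \eqref{weight}. There is $A_0>0$, and for every $A\ge A_0$ there are $\delta,C>0$, with the following property. If
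\begin{equation}\label{small}
0<M\le\bar M,\qquad \theta_-\le\theta\le\theta_+,\qquad M[\theta]\le\delta,
\end{equation}
then \eqref{BE}--\eqref{BC} has exactly one nonnegative solution $F^\theta$, defined for all $t\in\R$, with mass $M$ and
\[
\sup_{t\in\R}\|wF^\theta(t)\|_{L^\infty}\le AM .
\]
This bound holds with $A_0$ in place of $A$, and every period of $\theta$ is a period of $F^\theta$. If $\theta'$ also satisfies \eqref{small}, then
\begin{equation}\label{lip}
\sup_{t\in\R}\|w(F^\theta-F^{\theta'})(t)\|_{L^\infty}\le CM\|\theta-\theta'\|_{L^\infty}.
\end{equation}
If $\Om$ is convex and $\theta$ is continuous, then $F^\theta$ is continuous outside $\R\times\gamma_0$.
\end{theorem}

The second result gives stability.

\begin{theorem}\label{thm2}
In the setting of Theorem \ref{thm1}, for every $A\ge A_0$ there are $\delta,c,C>0$ with the following property. Assume \eqref{small}, and let $F_0\ge0$ have mass $M$ and satisfy
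\begin{equation}\label{data}
\|wF_0\|_{L^\infty}\le AM,\qquad \|F_0-F^\theta(0)\|_{L^1}\le\delta .
\end{equation}
Then \eqref{BE}--\eqref{BC} has a unique global nonnegative solution with $F(0)=F_0$, and
\begin{equation}\label{decay}
\|w(F-F^\theta)(t)\|_{L^\infty}\le Ce^{-cMt}\|w(F_0-F^\theta(0))\|_{L^\infty},\qquad t\ge0 .
\end{equation}
\end{theorem}

\begin{remark}
If $M$ is small, the condition $M[\theta]\le\delta$ and the second condition in \eqref{data} hold automatically. Then every temperature with values in $[\theta_-,\theta_+]$ is allowed. For any fixed $M$, \eqref{small} allows large deviations on sets of small measure, and slow drifts of large amplitude.

Theorem \ref{thm1} contains \cite[Theorem 1.1]{DWZ}. Take $\theta_+=4/3$ and $\zeta=q+1/4$, with $q<1/8$ as in that paper, and let $\theta'$ in \eqref{lip} be independent of time. For soft potentials, \eqref{decay} also replaces the rate $\exp(-ct^{2/(2+|\gamma|)})$ of \cite[Theorem 1.2]{DWZ} by an exponential one. That a boundary can restore exponential decay for soft potentials was observed by Deng and Duan \cite{DD}.
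\end{remark}

One would like to have a unique periodic solution for every mass and every periodic temperature. The third result shows that this is false.

\begin{theorem}\label{thm3}
Let $\Om$ be the unit ball and $0<\gamma<1$. Let $b$ be bounded and vanish near $|\cos\phi|=0$ and near $|\cos\phi|=1$. For every $M>0$ there are $0<\theta_-<\theta_+$, $T>0$ and a $T$-periodic temperature $\theta_-\le\theta\le\theta_+$ for which \eqref{BE}--\eqref{BC} has two different nonnegative $T$-periodic solutions of mass $M$. For both, $wF$ is bounded with $\zeta=1/(4\theta_+)$ and any $\beta>0$. For all small $M$ one can take $\theta_+=1$.
\end{theorem}

\begin{remark}
Existence without the condition $M[\theta]\le\delta$ is not settled here. Theorem \ref{thm3} covers neither hard spheres nor time-independent temperatures. The constant $\delta$ in Theorems \ref{thm1} and \ref{thm2} comes from a compactness argument and is not explicit.
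\end{remark}

We now describe the closest other work. Stationary problems at large Knudsen number go back to Maslova \cite{Ma}. Kuo, Liu and Tsai \cite{KLT} proved stability in that regime by perturbing the collisionless flow, for symmetric domains and small temperature variation. Arkeryd and Nouri \cite{AN} constructed steady $L^1$ solutions in a slab without smallness. Bernou \cite{Be1,Be2} treated collisionless and linear equations, allowing large time-independent variations of the wall temperature. Evans and Pilakoutas \cite{EP} recently proved a steady analogue of the small-mass case of Theorems \ref{thm1} and \ref{thm2} on the torus. There a heat bath in the bulk provides exponential relaxation before self-collisions are added. No such relaxation is available here, because slow particles take arbitrarily long to reach the wall. For other time-periodic problems, see \cite{DN,DZ}. We know of no earlier example like Theorem \ref{thm3}.

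The proofs of Theorems \ref{thm1} and \ref{thm2} have two parts. First, the difference of two solutions becomes relatively small in $L^1$. For small mass this follows from a Doeblin argument for the collisionless flow, as in \cite{Ev,Be1}. For small $[\theta]$ it follows from entropy dissipation and a transfer between weights in the spirit of \cite{GMM,Br}. Second, we pass from $L^1$ to $L^\infty$. This uses the change of variables of \cite{Guo} and a direct estimate of the wall flux. Collisions then damp the slow particles, and the wall removes the fast ones. Large-amplitude data with an isothermal wall were treated earlier by Duan and Wang \cite{DW}. Deducing periodic solutions from stability is an idea of Serrin \cite{Se}.

Section 2 collects the basic estimates and the local theory. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections 3, 4 and 5.

\medskip
\noindent{\it Notations.} We write $|\cdot|_p$ for the norm of $L^p(\R^3_v)$ and $\|\cdot\|_p$ for that of $L^p(\Om\times\R^3)$. For a time interval $I$, put $\|g\|_I=\sup_{t\in I}\|wg(t)\|_\infty$. This norm also bounds the traces of a mild solution over $I$. Suprema involving $x$ or $v$ are essential suprema. We set $d=\operatorname{diam}\Om$, ${\rm d}\gamma=|n(x)\cdot v|\dd S\dd v$ and
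\[
m_\alpha=|\Om|^{-1}(2\pi\alpha)^{-3/2}e^{-|v|^2/(2\alpha)} .
\]
In Sections 2--4, a constant is \emph{universal} if it depends only on $\Om,B,\theta_\pm,w,\bar M$. The letters $c,C$ denote such constants, and subscripts show further dependence. \emph{Locally} means on every bounded time interval.

\section{Preliminaries}

We work with $G=F/M$, which solves
\begin{equation}\label{G}
\pa_tG+v\cdot\nabla_xG=MQ(G,G),\qquad G|_{\gamma_-}=\mu_\theta j_G,\qquad \iint G=1 .
\end{equation}
Let $\CS_A(I)$ be the set of its solutions on $I$ with $0\le wG\le A$. For $\alpha\in[\theta_-,\theta_+]$ we have $w\mu_\alpha+w|\pa_\alpha\mu_\alpha|\le C$ and
$\mu_\alpha\ge\underline\mu:=(2\pi\theta_+^2)^{-1}e^{-|v|^2/(2\theta_-)}$.

\begin{lemma}\label{lemQ}
Let $\beta,\zeta>0$. There is a bounded function $\ell(v)$, tending to zero as $|v|\to\infty$, such that
\begin{equation}\label{Q1}
w|Q^+(f,g)|\le\jv\ell(v)|wf|_\infty|wg|_\infty,\qquad |\nu[f]|\le C\jv|wf|_\infty .
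\end{equation}
Moreover, for every $\ep>0$,
\begin{equation}\label{Q2}
w|Q^+(f,g)|+w|Q^+(g,f)|+|wf|_\infty|\nu[g]|\le\jv|wf|_\infty\big(\ep|wg|_\infty+C_\ep|g|_1\big).
\end{equation}
\end{lemma}

\begin{proof}
The bounds for $\nu$ follow by treating separately the sets $|u-v|<1/N$ and $|u|>N$ and the rest, with $N$ large. By conservation of energy, $\varpi:=\jv/(\langle v'\rangle\langle u'\rangle)\le1$ and
\[
w|Q^+(f,g)|\le|wf|_\infty|wg|_\infty\iint Be^{-\zeta|u|^2}\varpi^\beta\dd\omega\dd u .
\]
The region where $|u|>N$ or $\min(|\cos\phi|,|\sin\phi|)<1/N$ contributes $o(1)\jv$ to the integral as $N\to\infty$, uniformly in $v$. Elsewhere $\varpi\le C_N/\jv$, because $|u'-u|=|v-u||\cos\phi|$ and $|v'-u|=|v-u||\sin\phi|$. This proves \eqref{Q1}, and it reduces \eqref{Q2} to bounded $v$ and bounded $z=u-v$.

On a ball in $z$, the measure $B\dd z\dd\omega$ is finite and rotation invariant. Under it, $|v'-v|=|z||\cos\phi|$ and $|u'-v|=|z||\sin\phi|$ have absolutely continuous laws. Hence so do $v'-v$ and $u'-v$. The remaining part of the gain terms is thus at most $|wf|_\infty\int\kappa(y)|g(v+y)|\dd y$ with $\kappa\in L^1(\R^3)$. Splitting $\kappa$ into a bounded function and one of small integral gives \eqref{Q2}.
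\end{proof}

Define the backward exit time and point, and the forward exit time, by
\begin{gather*}
\tb(x,v)=\sup\{\sigma\ge0:x-\sigma'v\in\Om\text{ for }0<\sigma'<\sigma\}\le d/|v|,\\
\xb=x-\tb v,\qquad \tf(x,v)=\tb(x,-v).
\end{gather*}
We use two standard consequences of the area formula:
\begin{align}
{\rm d}x\dd v&={\rm d}\sigma\dd\gamma(y,v)&&\text{for }x=y\mp\sigma v,\ (y,v)\in\gamma_\pm,\label{cv1}\\
{\rm d}v&=\sigma^{-4}|n(y)\cdot(x-y)|\dd\sigma\dd S(y)&&\text{for fixed }x\text{ and }(\sigma,y)=(\tb,\xb).\label{cv2}
\end{align}
The first gives Green's formula for functions that are absolutely continuous along flights. Since $n(x)\cdot(x-y)=o(|x-y|)$ uniformly for $x,y\in\pa\Om$, we also have
\begin{equation}\label{graze}
\lim_{\sigma\to0}\ \sup_{x\in\pa\Om}\int_{n(x)\cdot v>0,\ \tb<\sigma}w^{-1}\,n(x)\cdot v\dd v=0 .
\end{equation}

Consider the linear problem
\begin{equation}\label{T}
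\pa_tg+v\cdot\nabla_xg+\lambda g=h,\qquad g|_{\gamma_-}=\mu_\theta j_g+r .
\end{equation}
We always assume that $\lambda\ge0$, and that $\lambda/\jv$ and the functions
\[
\hat h(t,x)=|\jv^{-1}wh|_\infty,\qquad \hat r(t,x)=|wr|_\infty
\]
are bounded. Put $\Lambda(\sigma)=\int_0^\sigma\lambda(t-\sigma',x-\sigma'v,v)\dd\sigma'$. The mild form of \eqref{T}, starting from time $s$, is $g(t,x,v)=J_1+J_2+J_3$ with
\begin{equation}\label{mild}
\begin{aligned}
J_1&=\one_{\tb\ge t-s}\,e^{-\Lambda(t-s)}g(s,x-(t-s)v,v),\\
J_2&=\one_{\tb<t-s}\,e^{-\Lambda(\tb)}(\mu_\theta j_g+r)(t-\tb,\xb,v),\\
J_3&=\int_0^{\min(\tb,t-s)}e^{-\Lambda(\sigma)}h(t-\sigma,x-\sigma v,v)\dd\sigma .
\end{aligned}
\end{equation}

\begin{lemma}\label{lemT}
If $wg(s)$ is bounded, \eqref{T} has a unique solution for $t\ge s$. It is nonnegative if $g(s)$, $h$ and $r$ are. There are universal $\sigma_0>0$ and $C_1\ge1$ such that, for $\sigma\le\sigma_0$,
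\begin{equation}\label{short}
\|g\|_{[s,s+\sigma]}\le C_1\Big(\|wg(s)\|_\infty+\sup\hat r+\sup\big[\min(\sigma,d/|v|)\,w|h|\big]\Big).
\end{equation}
The solution operator $S(t,s)$ for $\lambda=h=r=0$ preserves mass and is a contraction in $L^1$. If $\lambda=0$, then
\begin{equation}\label{L1}
\|g(t)-S(t,s)g(s)\|_1\le\int_s^t\Big(\|h\|_1+C\int_{\pa\Om}\hat r\dd S\Big)\dd t' .
\end{equation}
\end{lemma}

\begin{proof}
The outgoing flux of \eqref{mild} is an affine equation for $j_g$ with positive linear part. By \eqref{graze}, this part has norm at most $1/2$ in $L^\infty((s,s+\sigma_0)\times\pa\Om)$ if $\sigma_0$ is small. This gives existence, uniqueness, positivity and \eqref{short}. The other statements follow from Green's formula, applied to a solution and to its absolute value, since $\mu_\theta$ has unit flux.
\end{proof}

Let $G_1,G_2\in\CS_A(I)$ have wall temperatures $\theta_1,\theta_2$. Then $g=G_1-G_2$ solves \eqref{T} with $\theta=\theta_1$ and
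\begin{equation}\label{diff}
\begin{gathered}
\lambda=M\nu[G_1],\qquad h=M\CK g,\qquad r=(\mu_{\theta_1}-\mu_{\theta_2})j_{G_2},\\
\CK g=Q^+(G_1,g)+Q^+(g,G_2)-\nu[g]G_2 .
\end{gathered}
\end{equation}
By \eqref{Q2},
\begin{equation}\label{hr}
\hat h\le2MA\big(\ep|wg|_\infty+C_\ep|g|_1\big),\qquad \hat r\le C|\theta_1-\theta_2|\,j_{G_2}.
\end{equation}

\begin{lemma}\label{lemloc}
Let $G(s)$ have unit mass and $0\le wG(s)\le A$.
\begin{itemize}
\item[(a)] There is a solution in $\CS_{2C_1A}([s,s+\sigma_A])$, with $\sigma_A>0$ independent of $M$ and $\theta$.
\item[(b)] Two solutions in $\CS_A([s,s+\tau])$ with the same $\theta$ satisfy
$\|G_1-G_2\|_{[s,s+\tau]}\le C_{A,\tau}\|w(G_1-G_2)(s)\|_\infty$.
\item[(c)] Suppose that $Y\ge0$, $\|Y\|_{[s,s']}<\infty$ and
\[
S(t,s)G(s)+M\int_s^tS(t,t')Q^+(Y,Y)(t')\dd t'\le Y(t),\qquad s\le t\le s'.
\]
Then $G$ exists on $[s,s']$ and is bounded by the left-hand side.
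\end{itemize}
\end{lemma}

\begin{proof}
Start from $G^0=0$, and let $G^{l+1}$ solve \eqref{T} with datum $G(s)$, $\lambda=M\nu[G^l]$, $h=MQ^+(G^l,G^l)$ and $r=0$. We have $\sup_v\min(\sigma,d/|v|)\jv\ell(v)\to0$ as $\sigma\to0$. Hence \eqref{short} gives $0\le wG^l\le2C_1A$ on a short interval.

Let $w'$ be the weight with $\zeta/2$ in place of $\zeta$. Then $w'G^l|\nu[g]|\le CA|w'g|_\infty$. So \eqref{Q1} and \eqref{short}, used with $w'$, show that successive differences contract in the $w'$-norm on a short interval. This proves (a). The same argument proves (b) with $w'$ in place of $w$. To recover $w$, apply \eqref{short} again, using $wG_2|\nu[g]|\le CA\jv|w'g|_\infty$.

For (c), induction bounds each $G^l$ by the left-hand side. Hence $G$ obeys this bound on the first interval, and the hypothesis on $Y$ holds again from the end of that interval. The time step depends only on $\|Y\|_{[s,s']}$, so we reach $s'$.
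\end{proof}

\section{Existence of time-periodic solutions}

\subsection{Main estimates}
Theorem \ref{thm1} rests on two propositions. They are proved in Section \ref{secprop}.

\begin{proposition}\label{prop1}
There are universal $c_*>0$ and $C_*\ge1$, and for every $A$ there are $\delta,\tau,C_A>0$, with the following property. Let $s\le t$, and let $G_1,G_2\in\CS_A([s-\tau,t])$ have wall temperatures $\theta_1,\theta_2$ with $M[\theta_1]\le\delta$. Then, with $g=G_1-G_2$,
\begin{align}
\|wG_1(t)\|_\infty&\le C_*e^{-c_*M(t-s)}\|wG_1(s)\|_\infty+C_*,\label{P1}\\
\|wg(t)\|_\infty&\le C_*e^{-c_*M(t-s)}\|wg(s)\|_\infty+\tfrac14\|g\|_{[s-\tau,t]}+C_A\|\theta_1-\theta_2\|_{L^\infty}.\label{P2}
\end{align}
\end{proposition}

\begin{proposition}\label{prop2}
For every $A$ there are $A',\delta>0$ with the following property. If $G(s)$ has unit mass, $0\le wG(s)\le A$ and
\[
M[\theta]+M\|G(s)-m_{\bar\theta(s)}\|_1\le\delta,
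\]
then the solution is global and belongs to $\CS_{A'}([s,\infty))$.
\end{proposition}

\subsection{A priori $L^\infty$ estimates}
We first bound the wall flux and the density by integral norms.

\begin{lemma}\label{lemS}
Let $A,\tau,\ep>0$. Let $g$ solve \eqref{T} on $I=[s,s']$, with $s'-s\le\tau$ and $\lambda\le A\jv$. Then on $I$
\[
|j_g(t,x)|\le C(1+t-s)^{-4}\|wg(s)\|_\infty+\mathcal R,\qquad |J_3|_1\le\mathcal R,
\]
where
\[
\mathcal R=\ep\big(\|g\|_I+\sup\hat h\big)+C_{A,\tau,\ep}\big(\|g\|_{L^1}+\|\hat h\|_{L^1}+\|\hat r\|_{L^1}\big)
\]
and the $L^1$ norms are taken in all variables, with $t\in I$.
\end{lemma}

\begin{proof}
The term $J_1$ vanishes unless $|v|(t-s)\le d$. Its flux gives the first term of the estimate. In $J_3$, change variables $v\mapsto x-\sigma v$ for $\sigma>\sigma_1$. For $x\in\bar\Om$ this yields
\[
\int\jv|J_3|\dd v\le C\sigma_1\sup\hat h+C\sigma_1^{-3}\|\hat h\|_{L^1}.
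\]
Fix $\sigma_1$ so small that $C\sigma_1\le\ep/2$ and that, by \eqref{graze}, the flux of $|J_2|\one_{\tb<\sigma_1}$ is at most $\frac\ep2\|g\|_I$. By \eqref{cv2}, the rest of $J_2$ has flux at most
\[
C\sigma_1^{-4}\int_{s<t'<s'-\sigma_1}\int_{\pa\Om}(|j_g|+\hat r)\dd S\dd t' .
\]
To bound this integral, take $y\in\pa\Om$ and $v$ with $1\le|v|\le2$ and $-n(y)\cdot v\ge|v|/2$. If $\sigma_2\le\sigma_1$ is small, then $y+\sigma v\in\Om$ for all such $y,v$ and all $0<\sigma\le\sigma_2$. The boundary condition and the equation along this ray give
\[
|j_g(t',y)|\le C\hat r(t',y)+C|g(t'+\sigma,y+\sigma v,v)|+C_A\sigma_2\big(\|g\|_I+\sup\hat h\big).
\]
Average over $v$ and $\sigma$, integrate in $(t',y)$, and use \eqref{cv1}. The integral of $|j_g|$ is then at most
\[
C\|\hat r\|_{L^1}+C\sigma_2^{-1}\|g\|_{L^1}+C_A\tau\sigma_2\big(\|g\|_I+\sup\hat h\big).
\]
It remains to choose $\sigma_2$ small.
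\end{proof}

\begin{corollary}\label{corS}
Let $g_k$ solve problems \eqref{T} on $[-k,0]$, with $wg_k$, $\lambda_k/\jv$, $\hat h_k$ and $\hat r_k$ uniformly bounded. If $g_k,\hat h_k,\hat r_k\to0$ locally in $L^1$, then locally in $L^\infty_{t,x}$
\[
j_{g_k}\to0,\qquad \big|(|g_k|-w^{-1}\sup\hat r_k)_+\big|_1\to0 .
\]
\end{corollary}

\begin{proof}
Apply Lemma \ref{lemS} on $[-\tau,0]$, and let $k\to\infty$, $\ep\to0$ and $\tau\to\infty$ in this order. This gives the first limit. For the second, use \eqref{mild} from a fixed time $s$. We have $w|J_2|\le\sup\hat r_k+o(1)$, $|J_3|_1=o(1)$ and $|J_1|_1=O((t-s)^{-3})$. Let $s\to-\infty$.
\end{proof}

The next lemma turns such information into pointwise bounds that are uniform as $M\to0$.

\begin{lemma}\label{lemB}
For $N\ge1$ there are $c_N,C_N>0$, and for every $A$ there is $\ep=\ep(A,N)>0$, with the following property. Let $G\in\CS_A(I)$, $I=[s,t]$, satisfy on $I$
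\begin{equation}\label{B1}
j_G\le N,\qquad |(G-Nw^{-1})_+|_1\le\ep .
\end{equation}
Then $\|wG(t)\|_\infty\le\|wG(s)\|_\infty+C_N(1+t-s)$. If also $j_G\ge1/N$ on $I$, then
\begin{equation}\label{B2}
\|wG(t)\|_\infty\le C_Ne^{-c_NM(t-s)}\|wG(s)\|_\infty+C_N,
\end{equation}
and every solution of \eqref{T} with $\lambda=M\nu[G]$ satisfies
\begin{equation}\label{B3}
\|wg(t)\|_\infty\le C_N\Big(e^{-c_NM(t-s)}\|wg(s)\|_\infty+\sup_I|j_g|+\sup_I\hat r+M^{-1}\sup_I\hat h\Big).
\end{equation}
\end{lemma}

\begin{proof}
Write $G=G'+G''$ with $G'=\min(G,Nw^{-1})$. Apply \eqref{Q1} to the terms containing only $G'$, and \eqref{Q2} to those containing $G''$. For small $\ep$ we obtain
\begin{equation}\label{B4}
wQ^+(G,G)+\nu[G]\le C_N\jv .
\end{equation}
The first assertion now follows from \eqref{mild} and $\tb\le d/|v|$.

Suppose that $j_G\ge1/N$. After time $s+d$, the term $J_2$ and \eqref{B4} give $G\ge c_N$ for $2\le|v|\le3$. Hence $\nu[G]\ge c_N$ for $|v|\le1$ after that time. It follows that $\Lambda(\sigma)\ge c_NM(\sigma-d)$ whenever $\sigma\le\min(\tb,t-s)$; for $|v|>1$ this is trivial, since $\tb<d$. Thus $e^{-\Lambda(\sigma)}\le C_Ne^{-c_NM\sigma}$. Moreover,
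\[
M\jv\int_0^{\tb}e^{-c_NM\sigma}\dd\sigma\le\jv\min\big(c_N^{-1},\bar Md/|v|\big)\le C_N .
\]
So \eqref{mild} gives \eqref{B3}. Taking $g=G$ and using \eqref{B4} gives \eqref{B2}.
\end{proof}

\subsection{The collisionless problem}
For $x,y\in\pa\Om$, write $x\sim y$ if the open segment between them lies in $\Om$ and is transversal to $\pa\Om$ at both ends. This relation is open. We use the following result of S.~N.~Evans \cite{Ev}, also recalled in \cite[Section 3]{Be1}: in a bounded connected $C^1$ domain, any two boundary points are joined by a finite chain $x=x_0\sim x_1\sim\dots\sim x_l=y$.

\begin{lemma}\label{lemD}
Let $0<\sigma_1<\sigma_2$ and $g=S(\cdot,s)f$ with $f\ge0$. Put $j_g=0$ before time $s$. Then
\[
j_g(t,x)\ge c_{\sigma_1,\sigma_2}\int_{t-\sigma_2}^{t-\sigma_1}\int_{\pa\Om}j_g\dd S\dd t',
\]
where the positive constant depends only on $\Om,\theta_\pm,\sigma_1,\sigma_2$.
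\end{lemma}

\begin{proof}
By \eqref{mild} and \eqref{cv2}, $j_g(t,x)\ge\iint\kappa_1(\sigma,x,y)j_g(t-\sigma,y)\dd S(y)\dd\sigma$, where
\[
\kappa_1=\one_{x\sim y}\,\sigma^{-5}\,\underline\mu\Big(\frac{x-y}\sigma\Big)\,|n(x)\cdot(x-y)|\,|n(y)\cdot(x-y)| .
\]
The same inequality holds for the iterated kernels $\kappa_l$, and hence for $\sum_{l\ge1}2^{-l}\kappa_l$. This sum is lower semicontinuous by Fatou's lemma. By the chain property, it is positive for all $\sigma>0$ and all $x,y$. It therefore has a positive lower bound on $[\sigma_1,\sigma_2]\times\pa\Om\times\pa\Om$.
\end{proof}

\begin{lemma}\label{lemF}
The following hold uniformly in $\theta$.
\begin{itemize}
\item[(a)] $\|wS(t,s)f\|_\infty\le C\|wf\|_\infty$.
\item[(b)] If $\iint f=0$, then $\|S(t,s)f\|_1\le\rho(t-s)\|wf\|_\infty$, where $\rho(\tau)\to0$ as $\tau\to\infty$.
\item[(c)] The flux of $S(t,s)m_{\theta_-}$ is at least $c$ for $t\ge s+C$.
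\item[(d)] Let $g_k$ solve problems \eqref{T} on $[-k,0]$ with $\lambda_k=0$. Suppose that $wg_k$ is uniformly bounded, $\iint g_k(0)=0$ and $\sup\hat h_k+\sup\hat r_k\to0$. Then $j_{g_k}\to0$ and $|g_k|_1\to0$ locally in $L^\infty_{t,x}$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $g=S(\cdot,s)f$.

(a) By \eqref{mild}, $\|g\|_{[s,t]}\le\|wf\|_\infty+C'\sup_{[s,t]}|j_g|$ with $C'$ universal. Apply Lemma \ref{lemS} on intervals of a large fixed length $\tau$. It gives $|j_g|\le\|g\|_{[s,t]}/(2C')+C\|f\|_1$ on $[s+\tau,t]$. On $[s,s+\tau]$ we have $|j_g|\le C\|wf\|_\infty$ by \eqref{short}. Absorbing $\frac12\|g\|_{[s,t]}$ proves (a).

(b) Let $\|wf\|_\infty=1$, and suppose that $\|g(t)\|_1\ge\ep$. By (a), there is $\eta=\eta_\ep>0$ such that the positive and negative parts of $g(t)$ each have mass at least $\ep/4$ on $\{|v|\ge\eta\}$. This mass reaches the wall within time $d/\eta$. Put $\tau_\ep=d/\eta+d+1$. By Lemma \ref{lemD}, each part generates a flux at least $c_\ep$ on $[t+\tau_\ep-d,t+\tau_\ep]$. At time $t+\tau_\ep$, both evolved parts are therefore at least $c_\ep\underline\mu\one_{|v|\ge1}$. So the nonincreasing quantity $\|g\|_1$ has dropped by an amount depending only on $\ep$. This can happen only a bounded number of times.

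(c) By (a), at every time half of the mass lies in $\{|v|\ge\eta\}$, with $\eta$ universal. Apply Lemma \ref{lemD} as in (b).

(d) The mass of $g_k$ tends to zero locally uniformly. Subtract a vanishing multiple of $m_{\theta_-}$ from $g_k(t-\tau)$, and use (b) and \eqref{L1}. We get $\limsup_k\|g_k(t)\|_1=O(\rho(\tau))$ for every $\tau$. Now apply Corollary \ref{corS}.
\end{proof}

\subsection{Nearly isothermal walls}
Comparing overlapping windows gives $|\bar\theta(t)-\bar\theta(t')|\le4[\theta]$ for $|t-t'|\le1/2$. Hence, if $[\theta_k]\to0$ and $\bar\theta_k(0)\to\alpha$, then
\begin{equation}\label{iso}
\theta_k\to\alpha\quad\text{locally in }L^1 .
\end{equation}
In this subsection we assume \eqref{iso} and $0<M_k\le\bar M$, and we write $m=m_\alpha$.

\begin{lemma}\label{lemH}
Let $G_k\in\CS_A(I_k)$ have parameters $M_k,\theta_k$.
\begin{itemize}
\item[(a)] If $I_k=[0,t_k]$ with $t_k$ bounded, and $G_k(0)\to m$ in $L^1$, then $\sup_{I_k}\|G_k-m\|_1\to0$.
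\item[(b)] If $I_k=[-k,0]$, then $\|G_k(t)-m\|_1\to0$ locally uniformly.
\end{itemize}
\end{lemma}

\begin{proof}
Let $H=\iint G\log(G/m)$. For densities of unit mass with $wG\le A$ we have $0\le H\le C_A$. For such densities, $H\to0$ if and only if $\|G-m\|_1\to0$, by Pinsker's inequality and dominated convergence. We claim that
\begin{equation}\label{H}
H(t)+c_AM\int_s^t\|Q(G,G)\|_1^2\dd t'\le H(s)+C_A\int_s^t\int_{\pa\Om}|\theta-\alpha|\dd S\dd t' .
\end{equation}
Apply Green's formula to $G^\ep\log(G^\ep/m)$, where $G^\ep=G+\ep m$. Replacing $Q(G,G)$ by $Q(G^\ep,G^\ep)$ costs $O(\ep|\log\ep|)$. The entropy dissipation of $G^\ep$ is at least $c_A\|Q(G^\ep,G^\ep)\|_1^2$, by the Cauchy--Schwarz inequality and
$(z-z')^2\le(z+z')(z-z')\log(z/z')$. Now let $\ep\to0$. By Jensen's inequality, the outgoing entropy flux is at least $j_G\log(j_G/j_m)$. The incoming entropy flux equals
\[
j_G\log(j_G/j_m)+2j_G\big(\theta/\alpha-1-\log(\theta/\alpha)\big).
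\]
This proves \eqref{H}, and (a) follows.

For (b), fix $t_0<0$, $\tau>0$ and an integer $l$. Divide $[t_0-l\tau,t_0]$ into $l$ intervals of length $\tau$. By \eqref{H}, on one of them, say $[s_k-\tau,s_k]$, we have $M_k\int\|Q(G_k,G_k)\|_1^2\le C_A/l+o(1)$. The function $G_k-m$ has zero mass and solves \eqref{T} with $\lambda=0$, $h=M_kQ(G_k,G_k)$ and $r=(\mu_{\theta_k}-\mu_\alpha)j_m$. By \eqref{L1} and Lemma \ref{lemF}(b),
\[
\|G_k(s_k)-m\|_1\le C_A\rho(\tau)+C_A\sqrt{\tau/l}+o(1).
\]
Choosing $\tau$ and then $l$ large makes $H(s_k)$ as small as we wish. By \eqref{H}, it stays small on $[t_0,0]$.
\end{proof}

\begin{lemma}\label{lemL}
On $[-k,0]$, let $0\le wG_{i,k}\le A$ and $G_{i,k}\to m$ locally in $L^1$, for $i=1,2$. Let $g_k$ solve \eqref{T} with $\theta=\theta_k$ and with $\lambda,h$ as in \eqref{diff}. If $|wg_k|\le1$, $\iint g_k=0$ and $\sup\hat r_k\to0$, then $g_k\to0$ locally in $L^1$.
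\end{lemma}

\begin{proof}
\underline{Step 1: strong compactness.} Pass to a subsequence along which $M_k\to M$, and $g_k\rightharpoonup g$ and $j_{g_k}\rightharpoonup j$ weakly-$*$. Let $\CK_0$ be the operator $\CK$ with $G_1=G_2=m$. By \eqref{Q2}, $g_k$ solves \eqref{T} with $\theta=\alpha$, $\lambda=M\nu[m]$, $h=M\CK_0g_k+h_k'$ and $r=r_k'$, where $h_k'\to0$ and $\hat r_k'\to0$ locally in $L^1$.

The averaging lemma \cite{GLPS} states that if $g_k$ and $(\pa_t+v\cdot\nabla_x)g_k$ are bounded in $L^2_{\rm loc}$, then $\int g_k\psi\dd v$ is relatively compact in $L^2_{\rm loc}$ for every bounded $\psi(v)$ of compact support. Since $|wg_k|\le1$, this extends to all $\psi$ with $\psi/w\in L^1$. By the proof of Lemma \ref{lemQ}, $\CK_0g_k$ is such an average for each fixed $v$. Dominated convergence gives $\CK_0g_k\to\CK_0g$ locally in $L^1$.

Use \eqref{mild} with $s=-k$ and $|v|>\eta$, so that $J_1=0$ for large $k$. By \eqref{cv1}, $J_3$ and the part of $J_2$ containing $r_k'$ converge locally in $L^1$, in the interior and on $\gamma_+$. By \eqref{cv2} and the weak convergence of $j_{g_k}$, the flux of the other part of $J_2$ converges at each $(t,x)$. The velocities $|v|\le\eta$ contribute $O(\eta^3)$. Hence $j_{g_k}\to j$, and then $g_k\to g$, locally in $L^1$. The limit has zero mass and solves
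\[
\pa_tg+v\cdot\nabla_xg=M\mathcal Lg:=M\big(Q(m,g)+Q(g,m)\big),\qquad g|_{\gamma_-}=\mu_\alpha j_g,\qquad t\le0 .
\]

\underline{Step 2: a better weight.} Let $w_1=\jv^\beta e^{\zeta_1|v|^2}$ with $\max(\zeta,\frac1{4\alpha})<\zeta_1<\frac1{2\alpha}$. Following flights back to the wall gives $|g|\le C_Nw_1^{-1}+\mathcal T|g|$, where
\[
\mathcal Tf=M\one_{|v|>N}\int_0^{\tb}\big[Q^+(m,f)+Q^+(f,m)\big](t-\sigma,x-\sigma v,v)\dd\sigma .
\]
By \eqref{Q1}, for large $N$ the positive operator $\mathcal T$ has norm at most $1/2$ in the supremum norms with weights $w$ and $w_1$. Iteration gives $|g|\le2C_Nw_1^{-1}$.

\underline{Step 3: $g=0$.} By Step 2, $\mathcal E(t)=\iint g^2/m$ is bounded. Put $\varphi=g/m$ and
\[
\mathcal D=\frac14\iiiint Bm(v)m(u)\big[\varphi(v')+\varphi(u')-\varphi(v)-\varphi(u)\big]^2\dd\omega\dd u\dd v\dd x .
\]
Green's formula and the Cauchy--Schwarz inequality give $\mathcal E'\le-2M\mathcal D$ and $\|\mathcal Lg\|_1^2\le C\mathcal D$. Hence $M\int_{t-\tau}^t\|\mathcal Lg\|_1\to0$ as $t\to-\infty$, for each $\tau$. By \eqref{L1} and Lemma \ref{lemF}(b), $\|g(t)\|_1\to0$ as $t\to-\infty$. Step 2 then gives $\mathcal E(-\infty)=0$. Since $\mathcal E$ is nonincreasing, $g=0$.
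\end{proof}

\subsection{Proof of the main estimates}\label{secprop}

\begin{proof}[Proof of Proposition \ref{prop1}]
We claim that there is a universal $N$ with the following property. For all $A,\ep$ there are $\delta,\tau,C_{A,\ep}$ such that, if $G_1,G_2\in\CS_A([-\tau,0])$ and $M[\theta_1]\le\delta$, then on $[-1,0]$
\begin{gather}
1/N\le j_{G_1}\le N,\qquad |(G_1-Nw^{-1})_+|_1\le\ep,\label{C1}\\
\sup|j_g|+\sup|g|_1\le\ep\|g\|_{[-\tau,0]}+C_{A,\ep}\|\theta_1-\theta_2\|_{L^\infty}.\label{C2}
\end{gather}
Granting this, translate in time to get these estimates throughout $[s,t]$. Then \eqref{P1} is \eqref{B2}. To obtain \eqref{P2}, insert \eqref{hr} and \eqref{C2} in \eqref{B3}. Choose first the $\ep$ of \eqref{hr} small, and then that of \eqref{C2}.

Suppose that the claim fails for some $A,\ep$, and take counterexamples with $\delta=1/k$ and $\tau=C_{A,\ep}=k$. Along a subsequence $M_k\to M$, and either \eqref{C1} fails for every $k$ or \eqref{C2} does. In the latter event, put
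\[
g_k=(G_{1,k}-G_{2,k})/\|G_{1,k}-G_{2,k}\|_{[-k,0]} .
\]
The left side of \eqref{C2} is at most $C\|g\|_{[-\tau,0]}$. So in this event $\|\theta_{1,k}-\theta_{2,k}\|_{L^\infty}\to0$, and the boundary source of $g_k$ satisfies $\sup\hat r_k\to0$. We reach a contradiction by proving \eqref{C1} for large $k$ and, in the latter event, that $j_{g_k}$ and $|g_k|_1$ tend to zero uniformly on $[-1,0]$.

\emph{Case $M=0$.} Treat all collision terms as sources. Lemma \ref{lemF}(d) applies to $g_k$, and also to $G_{1,k}-S(\cdot,-k)m_{\theta_-}$. With parts (a) and (c) of that lemma, the second application gives \eqref{C1} with a universal $N$.

\emph{Case $M>0$.} Now $[\theta_{1,k}]\to0$, so we may assume \eqref{iso}. By Lemma \ref{lemH}(b), $G_{1,k}-m\to0$ locally in $L^1$. This is a difference of two solutions. By \eqref{hr}, its sources $\hat h,\hat r$ tend to zero locally in $L^1$, and $\hat r\le C$. Corollary \ref{corS} gives \eqref{C1} with a universal $N$. In the latter event, $G_{2,k}\to m$ as well. Lemma \ref{lemL} gives $g_k\to0$ locally in $L^1$, and we conclude by \eqref{hr} and Corollary \ref{corS}.
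\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2}]
Let $s=0$. We first find $A_1$, depending only on $A$, with the following property: for any $A_2$ and $\tau$, and for $\delta$ small depending on them, a solution as in the statement that lies in $\CS_{A_2}([0,t])$ with $t\le\tau$ lies in $\CS_{A_1}([0,t])$. It suffices to bound $\limsup_k\|G_k\|_{[0,t_k]}$ in terms of $A$, for sequences of such solutions with $\delta_k\to0$ and $M_k\to M$.

If $M=0$, then \eqref{short} shows that $\|G_k-S(\cdot,0)G_k(0)\|_{[0,t_k]}\to0$. Lemma \ref{lemF}(a) gives the bound $CA$.

If $M>0$, we may assume \eqref{iso}, and $G_k\to m$ in $L^1$ by Lemma \ref{lemH}(a). Apply Lemma \ref{lemS} to $G_k-m$, using \eqref{hr}. We get
\[
|j_{G_k}-j_m|\le C(A+1)(1+t)^{-4}+o(1),\qquad |J_3|_1=o(1).
\]
Consequently $w(|J_1|+|J_2|)\le C(A+1)$ for large $k$. So \eqref{B1} holds with $N=C(A+1)$ and $\ep=o(1)$. Also $j_{G_k}\ge1/N$ after a time $t_A$ that depends only on $A$. Use the first assertion of Lemma \ref{lemB} before $t_A$, and \eqref{B2} after $t_A$. The resulting bound depends only on $A$.

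Now put $A'=C_*(A_1+1)$ and $A_2=2C_1A'$. Take $\tau$ from Proposition \ref{prop1} for the bound $A_2$, and take $\delta$ small. By the above and \eqref{P1} with $s=\tau$, if our solution lies in $\CS_{A_2}([0,t])$, then it lies in $\CS_{A'}([0,t])$. By Lemma \ref{lemloc}(a), it then extends within $\CS_{A_2}$ for a fixed additional time. Induction completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Take $\chi\in C_c(\Om)$ with $0\le\chi\le2$, with mean $1$, and close to $1$ in $L^1$. Let $G_k$ be the solution with $G_k(-k)=\chi m_{\bar\theta(-k)}$. By Proposition \ref{prop2}, for small $\delta$ it belongs to $\CS_{A'}([-k,\infty))$, with $A'$ universal.

Apply Proposition \ref{prop1} with the bound $\max(A,A')$, and put
$\tau_M=\tau+(c_*M)^{-1}\log(4C_*)$. For the difference $g$ of two solutions obeying this bound on $[t-\tau_M,t]$, \eqref{P2} gives
\begin{equation}\label{half}
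\|wg(t)\|_\infty\le\tfrac12\|g\|_{[t-\tau_M,t]}+C_A\|\theta_1-\theta_2\|_{L^\infty}.
\end{equation}
Hence $\|w(G_l-G_k)(t)\|_\infty\le A'\,2^{-\lfloor(t+k)/\tau_M\rfloor}$ for $l\ge k$. Thus $wG_k$ converges locally uniformly, and the limit defines a solution $G^\theta\in\CS_{A'}(\R)$. Letting $s\to-\infty$ in \eqref{P1} gives $wG^\theta\le C_*=:A_0$. Put $F^\theta=MG^\theta$.

Taking the supremum over $t\in\R$ in \eqref{half} proves uniqueness and \eqref{lip}. If $T$ is a period of $\theta$, then $F^\theta(\cdot+T)$ is a solution in the same class, so it equals $F^\theta$.

Finally, let $\Om$ be convex and $\theta$ continuous. Then $\min(\tb,t-s)$ is continuous outside $\gamma_0$. The datum $G_k(-k)$ is continuous and satisfies \eqref{BC}, since it vanishes near the wall. Start each flux iteration in Lemma \ref{lemT} from the flux of the datum. Then $J_1$ and $J_2$ match where $\tb=t-s$. By dominated convergence, all iterates in Lemmas \ref{lemT} and \ref{lemloc} are continuous outside $\gamma_0$. All the limits taken are uniform, so $F^\theta$ is continuous there too. \qed

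\section{Asymptotic stability}

\noindent{\it Proof of Theorem \ref{thm2}.}
We first note that $M\|G^\theta(0)-m_{\bar\theta(0)}\|_1\to0$ as $M[\theta]\to0$. Along sequences with $M\to0$ this is trivial. Along sequences with $M$ bounded below, it follows from Lemma \ref{lemH}(b). For small $\delta$, \eqref{data} therefore lets us apply Proposition \ref{prop2} to $F_0/M$. We obtain a solution $G\in\CS_{A'}([0,\infty))$, which is unique by Lemma \ref{lemloc}(b).

Let $g=G-G^\theta$, and take $\tau$ from Proposition \ref{prop1} for the bound $\max(A',A_0)$. Lemma \ref{lemloc}(b) gives $\|g\|_{[0,\tau]}\le C_A\|wg(0)\|_\infty$. Then \eqref{P2} with $s=\tau$ gives $\|g\|_{[0,\infty)}\le C_A\|wg(0)\|_\infty$. Iterating \eqref{half}, we find
\[
\|wg(t)\|_\infty\le C_A\,2^{-\lfloor t/\tau_M\rfloor}\|wg(0)\|_\infty .
\]
Since $\tau_M\le C_A/M$, this is \eqref{decay}. \qed

\section{Non-uniqueness}

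Throughout this section, $\Om$ and $B$ are as in Theorem \ref{thm3}. Each period will begin with a short, very hot stage. In it, fast particles knock slow ones to high speed in a chain reaction, whose rate depends on the center of mass of the slow gas. The wall is then cooled, and the fast particles are deposited on a cold cap at the north pole. If the gas starts near this pole, the reaction runs to completion and the gas is returned there. If the gas is spread out, the reaction is interrupted early and the gas stays spread out.

\subsection{The wall temperature}
We choose, in this order, $T$ small and $R$, $A$, $K$, $V$ large. Constants $c,C$ may now depend on $B,T,R$, but not on $A,K,V$. The symbol $o(1)$ refers to $V\to\infty$ with the other parameters fixed, uniformly in the data considered.

On the sphere put
\[
\vartheta(y)=\Big(\frac3{2+y_3}\Big)^{2/(1-\gamma)}\in[1,\Theta],\qquad \Theta=3^{2/(1-\gamma)} .
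\]
Let $\CN(x,v)$ be the multiple of $\mu_{\vartheta(\xb(x,v))}(v)$ with unit mass. The radial integral $\int_0^\infty\mu_\alpha(r)r^3\dd r$ does not depend on $\alpha$. Hence $\CN$ is a steady collisionless solution for the temperature $\vartheta$, with constant flux.

Next, $\int_0^\infty\mu_\alpha(r)r^{2+\gamma}\dd r=c\,\alpha^{(\gamma-1)/2}$. The chord through $x$ in direction $\omega$ has midpoint $x-(x\cdot\omega)\omega$, so the mean of $\xb(x,\omega)$ over $\mathbb S^2$ is $2x/3$. Therefore, for a constant $\nu_0>0$,
\begin{equation}\label{nuN}
\nu[\CN](x,0)=\nu_0(3+x_3).
\end{equation}
Set $\CN_V=V^{-3}\CN(x,v/V)$, $\ep_0=1/100$, $\Gamma=\{y\in\pa\Om:y_3>1-\ep_0\}$ and
\[
M=\frac K{\nu_0V^\gamma},\qquad t_*=\frac{\log K}{3.75\,K}.
\]
For $0<t\le T$ define
\[
a(t)=\max\Big\{R,\ \frac1{V^{-1}+(t-t_*)_+}\Big\},\qquad
\theta(t,y)=\begin{cases}1&\text{if }t\ge T/2\text{ and }y\in\Gamma,\\ a(t)^2\vartheta(y)&\text{otherwise},\end{cases}
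\]
and extend both with period $T$. We require $R\ge16/T$ and $1/K<t_*<T/8$. Thus $a=V$ on $(0,t_*]$ and $a=R$ on $[T/4,T]$. Here $\theta_-=1$ and $\theta_+=\Theta V^2$.

We measure a population of speed $a\in[R,V]$ against
\[
E_a(v)=a^{-3}\exp\big(-|v|/a-\zeta|v|^2\big),\qquad \zeta=1/(4\Theta V^2).
\]
Note that $a(t)\mu_\theta\le CE_{a(t)}$ and $\CN_V\le CE_V$.

On the support of $b$ we have $|v'|+|u'|\ge|v|+2c_0(|v|+|u|)$ for some $c_0\in(0,1)$. Indeed, conservation of energy gives $|v'|+|u'|\ge|v|$, with equality only if $u=0$ and one of $v',u'$ vanishes. The cutoff excludes this when $v\ne0$, so homogeneity and compactness give $c_0$. The cutoff also implies that, for fixed $v$, the images of $b\dd u\dd\omega$ under $v'$ and $u'$ are finite multiples of Lebesgue measure. This follows from rotation invariance and homogeneity. Hence, for $g\ge0$,
\begin{equation}\label{QE}
Q^+(E_a,g)+Q^+(g,E_a)\le Ca^\gamma\langle g\rangle_aE_a,\qquad
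\langle g\rangle_a:=\int g\,e^{(1-c_0)|v|/a+\zeta|v|^2}\dd v .
\end{equation}
Moreover, $\langle E_{\bar a}\rangle_a\le C$ whenever $\bar a\le a$.

\subsection{The collisionless flow}

\begin{lemma}\label{lemE}
Let $t>s$ and $R\le\bar a\le a(s+)$, and put $\bar a(t)=\min\{\bar a,\inf_{(s,t]}a\}$. Then
\[
S(t,s)E_{\bar a}\le C\big(E_{a(t)}+E_{\bar a(t)}\big).
\]
\end{lemma}

\begin{proof}
Since $0\le1/\bar a(t)-1/\bar a\le t-s$, we have $E_{\bar a}\le e^2E_{\bar a(t)}$ when $|v|(t-s)\le2$. Let $g=S(\cdot,s)E_{\bar a}$, and let $D<\infty$ be the supremum of $j_g/a$ over a bounded interval starting at $s$. Apply the same inequality to flights that start at the wall. On that interval we get
\[
g(t)\le C(1+D)\big(E_{a(t)}+E_{\bar a(t)}\big).
\]
It remains to bound $D$. The term $J_1$ contributes at most $Ca(t)$ to $j_g(t,x)$. On $\gamma_+$ we have $\tb=2n(x)\cdot v/|v|^2$. So the velocities with $\tb<\ep/a(t)$ contribute at most
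\[
\frac\ep{a(t)}\int|v|^2g\dd v\le C\ep(1+D)a(t).
\]
By \eqref{cv2}, the rest is the integral of $j_g(t-\sigma,y)$ over $\sigma\ge\ep/a(t)$ against the kernel
\[
\frac{|v|^4\mu_\theta(v)}{4\sigma}\le\frac C\sigma\min\big(1,\theta^{-2}\sigma^{-4}\big),\qquad v=\frac{x-y}\sigma,\quad\theta=\theta(t-\sigma,y).
\]
Of the mass emitted at $(t-\sigma,y)$, a fraction at least $c\min(1,\theta^{-2}\sigma^{-4})$ is still in flight at time $t$. To see this, consider $|v|<1/\sigma$ with $|n(y)\cdot v|\ge|v|/2$. The last contribution is therefore at most $C\ep^{-1}a(t)\|g(t)\|_1\le C\ep^{-1}a(t)$. Taking $\ep$ small gives $D\le C$.
\end{proof}

Let $P=S(T,0)$. By Lemma \ref{lemE}, $P^kE_R\le CE_R$ for all $k$. Define
\[
\CX=\Big\{f\ge0:\ \iint f=1,\ \ P^kf\le AE_R\ \text{ for all }k\ge0\Big\}.
\]
This set is convex, weakly compact in $L^1$, and mapped into itself by $P$. For large $A$ it contains $S(T,t_*)\CN_V$. We use three linear functionals:
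\[
X(f)=\iint x_3f,\qquad U(f)=\iint f\one_{\tf\le T/4},\qquad Z(f)=K\iint f\one_{\tf\le1/K}.
\]
The first is the height of the center of mass. The last counts the particles that start the chain reaction.

\begin{lemma}\label{lemX}
If $T$ is small and then $R$ is large, the following hold for large $V$.
\begin{itemize}
\item[(a)] $Z(S(T,T/2)f)\ge cU(f)$ for $f\ge0$.
\item[(b)] $X(S(T,t_*)\CN_V)\ge0.92$ and $U(S(T/2,t_*)\CN_V)\ge1/2$.
\item[(c)] There are $\ep_A>0$ and $u_A\in(0,1/2]$, independent of $K$ and $V$, such that every $f\in\CX$ with $\|Pf-f\|_1\le\ep_A$ satisfies $X(f)\le0.5$ and $U(S(T/2,0)f)\ge u_A$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) On $[T/2,T]$ we have $1\le\theta\le\Theta R^2$. By Lemma \ref{lemD}, the flux is at least $cU(f)$ on $[7T/8,T]$. Hence $S(T,T/2)f\ge cU(f)$ for $R\le|v|\le2R$. By \eqref{cv1}, the part of this set where $\tf\le1/K$ has measure at least $c/K$.

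For (b) and (c) we view $S(t,s)f$ as the law of a particle that moves freely and is re-emitted with velocity law $\mu_\theta|n(y)\cdot v|\dd v$. In a ball, each flight from the wall ends at a uniformly distributed point, independently of the past. Call a flight \emph{cold} if it starts where $\theta=1$. We first prove:
\begin{itemize}
\item[$(*)$] Suppose that the particle reaches the wall at time $s$. Let $s'\ge s$ be the next time in $T/2+T\mathbb Z$. With probability at least $1-\ep_0$, the particle starts a cold flight in $[s,s'+T/4]$.
\end{itemize}
Partition a period by $t_{i+1}=t_i+1/a(t_i+)$. On each piece, $a$ varies by at most a factor $2$. A flight starting in a piece outlasts it with probability bounded below. So the mean number of flights starting in a piece is bounded. A non-cold flight has speed below $\sqrt R$ with probability at most $R^2a^{-4}$. The probability that this happens in a given period is thus at most
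\[
C'R^2\Big(\int_0^Ta^{-3}\dd t+R^{-4}\Big)\le2C'/R,
\]
where $C'$ depends only on $\Theta$. Outside this event, non-cold flights last at most $2/\sqrt R$. The probability that none of the first $l$ flights starting after $s'$ ends on $\Gamma$ is $(1-\ep_0/2)^l$. Choose $l$ large, and then $R$ large with $2(l+1)/\sqrt R\le T/4$. This gives $(*)$.

(b) A particle with law $\CN_V$ at time $t_*$ reaches the wall before $T/2$ with probability $1-o(1)$. By $(*)$, it starts a cold flight in $[T/2,3T/4]$ with probability at least $1-2\ep_0$. This gives the bound on $U$. For small $T$, a cold flight satisfies $\tf>T$ and $|v|T\le\ep_0$ with probability at least $1-\ep_0$. So $x_3\ge1-2\ep_0$ at time $T$ with probability at least $1-3\ep_0$. Hence $X\ge1-8\ep_0$.

(c) For a bounded function $\psi(x)$ put $\Psi=\int_0^{\tf}\psi(x+\sigma v)\dd\sigma$. Green's formula for $g=S(\cdot,0)f$ gives
\begin{equation}\label{Psi}
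\int_0^{kT}\!\!\iint\psi g=\iint\Psi\,(f-P^kf)+\int_0^{kT}\!\!\int_{\gamma_-}\Psi\mu_\theta j_g\dd\gamma\dd t .
\end{equation}
We have $|\Psi|\le2\sup|\psi|/|v|$, $|f-P^kf|\le AE_R$ and $\|f-P^kf\|_1\le k\ep_A$. For fixed $k$ and $\psi$, the first term on the right is therefore at most $T^2$ in absolute value if $\ep_A$ is small.

The constants in the next two paragraphs are absolute. Take $\psi=1$ and $k=\lceil T^{-1/2}\rceil+2$. The mean duration of a cold flight is an absolute constant. So \eqref{Psi} shows that the mean number of cold flights starting in $[0,kT]$ is $O(\sqrt T)$. By $(*)$, the mass of $f$ on $\{\tf\le\sqrt T\}$ is $O(\sqrt T)$. The other particles have $|v|\le2/\sqrt T$ and move by at most $2\sqrt T$ during $[0,T]$. Hence $X(g(t))=X(f)+O(\sqrt T)$ on $[0,T]$.

Now take $\psi=x_3-2/5$ and $k=1$. A chord from $y$ whose angle with the inward normal has cosine $q$ has length $2q$. Its midpoint, averaged over the azimuth, is $(1-q^2)y$. Since $\int_0^1q^2(1-q^2)\dd q=\frac25\int_0^1q^2\dd q$, the integral $\int\Psi\mu_\theta|n(y)\cdot v|\dd v$ over incoming $v$ is a positive multiple of $y_3-1\le0$. Thus \eqref{Psi} gives $X(f)\le2/5+O(\sqrt T)\le0.5$.

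Finally, half of the mass of $f$ has $|v|\ge\eta_A>0$, so it reaches the wall before time $2/\eta_A$. The duration of a cold flight has a positive continuous density on $(0,\infty)$. So, with probability at least $c$, a cold flight is in progress at the next time $s'\in T/2+T\mathbb Z$ and ends before $s'+T/4$. By $(*)$, there is $k_A$ with $\sum_{k=0}^{k_A}U(S(T/2,0)P^kf)\ge c$. Each term differs from $U(S(T/2,0)f)$ by at most $k_A\ep_A$. Decreasing $\ep_A$ gives the bound on $U$.
\end{proof}

By (a), we can fix $z>0$, depending on $A$ but not on $K$ or $V$, such that
\begin{equation}\label{z}
f\ge0,\quad U(f)\ge u_A/2\quad\Longrightarrow\quad Z(S(T,T/2)f)\ge3z .
\end{equation}

\subsection{The hot stage}

\begin{lemma}\label{lemhot}
Let $K$ and then $V$ be large. For $f\in\CX$, the solution of \eqref{G} with $G(0)=f$ exists on $[0,t_*]$ and satisfies $G\le A_1(E_V+E_R)$, with $A_1$ independent of $V$. If $Z(f)\ge z$, there is $p_*\in[z/(2K),1]$ such that, for each fixed $\eta\in(0,1)$,
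\begin{gather}
G(t_*)\le\Big(1-\frac{p_*}{10}\Big)S(t_*,0)f+Cp_*E_V+CA_1\eta^3E_{\eta V}+o(1)E_R,\label{hot1}\\
\|G(t_*)-S(t_*,0)f\|_1\le2p_*+o(1),\qquad \|G(t_*)-\CN_V\|_1\le2(1-p_*)+o(1).\label{hot2}
\end{gather}
Moreover, with $\ep_K\to0$ as $K\to\infty$ for fixed $A$,
\begin{equation}\label{hot3}
p_*\le\ep_K\ \text{ if }X(f)\le0.6,\qquad\quad 1-p_*\le\ep_K\ \text{ if }X(f)\ge0.9 .
\end{equation}
\end{lemma}

\begin{proof}
\underline{Step 1: slow and fast parts.} Suppose that $G\le A_2(E_V+E_R)$ on $[0,t_0]\subset[0,t_*]$, with $A_2$ independent of $V$. By monotone iteration from zero, solve
\[
\pa_tG^c+v\cdot\nabla_xG^c+M\nu[G]G^c=MQ^+(G^c,G^c),\qquad G^c|_{\gamma_-}=0,\qquad G^c(0)=f .
\]
Then $0\le G^c\le G$. Put $f^t=\one_{\tb\ge t}f(x-tv,v)\le S(t,0)f$. Since $MR^\gamma=o(1)$, \eqref{QE} gives
\begin{equation}\label{Gc}
G^c(t)\le e^{-\Lambda(t)}f^t+o(1)E_R\le2AE_R,
\end{equation}
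where $\Lambda$ corresponds to $\lambda=M\nu[G]$. The part $G^h=G-G^c$ has the same absorption, zero initial value, incoming trace $\mu_\theta j_G$ and source $MQ^+(G^h,G)+MQ^+(G^c,G^h)$. By \eqref{QE}, the finite quantity $D(t)=\|G^h(t)/E_V\|_\infty$ satisfies
\begin{equation}\label{gron}
D(t)\le CV^{-1}\sup j_G+CK\sup\langle G\rangle_V\int_0^tD\dd t' .
\end{equation}
Hence $D$ is bounded independently of $V$.

Let $p(t)=\iint G^h(t)$ and $\tilde G(t',x,\xi)=V^3G^h(t'/V,x,V\xi)$, extended by zero for $t'<0$. Then $\tilde G$ solves \eqref{T} with temperature $\vartheta$ and $\lambda=0$. For the weight $\langle\xi\rangle e^{|\xi|^2/(4\Theta)}$, it is bounded and its sources $\hat h,\hat r$ are $O(1/V)$. Apply Lemma \ref{lemF}(d) to $\tilde G(Vt+\cdot)-p(t)\CN$, along arbitrary sequences of $V$, $f$ and $t$. We obtain, uniformly,
\begin{equation}\label{qs}
|\tilde G(Vt,x,\cdot)-p(t)\CN(x,\cdot)|_1=o(1),\qquad j_G(t,x)\le(Cp(t)+o(1))V .
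\end{equation}
In particular, $j_G\le CV$ and $\langle G\rangle_V\le CA$ for large $V$. Using \eqref{gron} again gives $G\le A_1(E_V+E_R)$ with $A_1=2A+Ce^{CAKt_*}$, which does not depend on $A_2$.

Take $A_2=C_0A_1$ with $C_0$ large. By Lemma \ref{lemE} and \eqref{QE}, $Y=A_2(E_V+E_R)$ satisfies the hypothesis of Lemma \ref{lemloc}(c) for a time $c/(KA_1)$ after $t_0$. Induction from $t_0=0$ gives existence, and all the bounds above, on $[0,t_*]$.

\underline{Step 2: the chain reaction.} The mass balance for $G^c$ reads
\[
p'=\int_{\pa\Om}j_{G^c}\dd S+M\iint\nu[G^h]G^c\ge0 .
\]
By \eqref{qs} and \eqref{nuN},
\begin{equation}\label{rate}
M\nu[G^h]=Kp(t)(3+x_3)+o(1)\jv .
\end{equation}
Hence
\begin{equation}\label{ode}
p'=J+Kp\,\Xi+o(1),\qquad 0\le J\le CA,\qquad \Xi=\iint(3+x_3)G^c\in[2(1-p),4].
\end{equation}
Integrating \eqref{Gc} against $3+x_3$ and against $1-x_3$ gives
\begin{equation}\label{Xi}
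-4p-CAt_*\le\Xi-3-X(f)\le CAt_* .
\end{equation}
Suppose that $Z(f)\ge z$, and put $p_*=p(t_*)$. Since $f^{1/K}$ has mass $1-Z(f)/K$, \eqref{Gc} gives $p(1/K)\ge z/(2K)$.

If $X(f)\le0.6$, then $\Xi\le3.7$ for large $K$. Therefore
$p_*\le CAt_*e^{3.7Kt_*}\le CAK^{-1/75}\log K$.

If $X(f)\ge0.9$, then $p'\ge3.8Kp$ for $t\ge1/K$, as long as $p\le0.02$. So $p$ reaches $0.02$ by time $(\log K+C_A)/(3.8K)$. Afterwards $p'\ge0.04K(1-p)-o(1)$, and the time left until $t_*$ is at least $(c\log K-C_A)/K$. This proves \eqref{hot3}.

\underline{Step 3: the final state.} Whatever the value of $X(f)$, we have $p'\ge Kp$ for $t\ge1/K$, as long as $p\le1/3$. Thus $p_*\ge\min(1/3,c_AK^{-11/15})$, which is much larger than $At_*$ for large $K$. Integrating \eqref{ode} then gives $K\int_0^{t_*}p\dd t\ge p_*/10$. On the support of $f^{t_*}$ we have $|v|\le2/t_*$, so \eqref{rate} gives $\Lambda(t_*)\ge p_*/5-o(1)$ there. By \eqref{Gc},
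\[
G^c(t_*)\le(1-p_*/10)S(t_*,0)f+o(1)E_R .
\]
For $|v|\ge\eta V$, flights last at most $2/(\eta V)$. So \eqref{mild} and \eqref{qs} give $G^h(t_*)\le(Cp_*+o(1))E_V\le2Cp_*E_V$ for these velocities. For $|v|\le\eta V$ we have $G^h\le A_1E_V\le eA_1\eta^3E_{\eta V}$. This proves \eqref{hot1}.

Up to $o(1)$ in $L^1$, both $G(t_*)$ and $S(t_*,0)f$ dominate $G^c(t_*)$, which has mass $1-p_*$. Likewise, both $G(t_*)$ and $\CN_V$ dominate $p_*\CN_V$. This proves \eqref{hot2}.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
Since $\gamma<1$, we have $M\int_{t_*}^Ta^\gamma\dd t\le CM=o(1)$. By Lemma \ref{lemE} and \eqref{QE}, we can apply Lemma \ref{lemloc}(c) on $[t_*,T]$ with $Y=C_0A_1(E_{a(t)}+E_R)$. So for $f\in\CX$ the solution exists up to time $T$, and
\begin{equation}\label{late}
G(t)\le S(t,t_*)G(t_*)+o(1)(E_{a(t)}+E_R),\qquad \|G(t)-S(t,t_*)G(t_*)\|_1=o(1).
\end{equation}
The second bound follows from the first, because the masses agree. Define the period map $\CP f=G(T)$.

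The map $\CP$ is continuous on $\CX$ for the weak $L^1$ topology, which is metrizable there. Indeed, let $f_k\rightharpoonup f$. The solutions $G_k$ are uniformly bounded with weight $w$. By the averaging lemma, along a subsequence $G_k(t,x,\cdot)\rightharpoonup G(t,x,\cdot)$ for almost every $(t,x)$. Hence $Q(G_k,G_k)\rightharpoonup Q(G,G)$. Pass to the limit in
\[
G_k(t)=S(t,0)f_k+M\int_0^tS(t,s)Q(G_k,G_k)(s)\dd s
\]
and use uniqueness. We get $\CP f_k\rightharpoonup\CP f$.

Next, let $f\in\CX$ and $Z(f)\ge z$. Choose $\eta$ with $A_1\eta^3\le z/(2K)$. Then \eqref{hot1}, \eqref{late} and Lemma \ref{lemE} give $\CP f\le(1-p_*/10)Pf+Cp_*E_R$. Therefore
\[
P^k\CP f\le\big[(1-p_*/10)A+C_2p_*\big]E_R,\qquad k\ge0,
\]
with $C_2$ independent of $A,K,V$. We fix $A\ge10C_2$, so that
\begin{equation}\label{inv}
f\in\CX,\quad Z(f)\ge z\quad\Longrightarrow\quad\CP f\in\CX .
\end{equation}
Then we fix $K$ with $3\ep_K\le\min(\ep_A,u_A/2,0.02)$, and we take $V$ large.

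\emph{The first solution.} Let $\CX_+=\{f\in\CX:X(f)\ge0.9,\ Z(f)\ge z\}$. By Lemma \ref{lemX}(b) and \eqref{z}, this set contains $S(T,t_*)\CN_V$. For $f\in\CX_+$, \eqref{hot2}, \eqref{hot3} and \eqref{late} give
$\|G(t)-S(t,t_*)\CN_V\|_1\le3\ep_K$ on $[t_*,T]$. Hence $X(\CP f)\ge0.9$ and $U(G(T/2))\ge u_A/2$. Since $\CP f=S(T,T/2)G(T/2)+o(1)$ in $L^1$, \eqref{z} gives $Z(\CP f)\ge2z$. With \eqref{inv}, this shows that $\CP$ maps $\CX_+$ into itself. The Schauder--Tychonoff theorem gives a fixed point $f_+$, and $X(f_+)\ge0.9$.

\emph{The second solution.} Let $\chi(f)\in[0,1]$ be a continuous function of $(X(f),Z(f))$. We choose it equal to $1$ when $X\le0.5$ and $Z\ge2z$, and equal to $0$ when $X\ge0.6$ or $Z\le z$. By \eqref{inv}, the map
\[
f\mapsto\chi(f)\CP f+(1-\chi(f))Pf
\]
sends $\CX$ into itself, so it has a fixed point $f_-$. If $\chi(f_-)>0$, then \eqref{hot2}, \eqref{hot3} and \eqref{late} give
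\begin{equation}\label{off}
\|G(t)-S(t,0)f_-\|_1\le3\ep_K,\qquad t_*\le t\le T .
\end{equation}
So $\|Pf_--f_-\|_1\le\ep_A$ whether or not $\chi(f_-)$ vanishes. Lemma \ref{lemX}(c) and \eqref{z} give $X(f_-)\le0.5$, $U(S(T/2,0)f_-)\ge u_A$ and $Z(Pf_-)\ge3z$. If $\chi(f_-)>0$, then \eqref{off} gives $U(G(T/2))\ge u_A/2$, and hence $Z(\CP f_-)\ge2z$ as before. In either case $Z(f_-)\ge2z$. Thus $\chi(f_-)=1$ and $\CP f_-=f_-$.

The data $f_+\ne f_-$ generate two $T$-periodic solutions of \eqref{G}. Both are bounded by a multiple of $e^{-|v|/V-|v|^2/(4\theta_+)}$. This proves the theorem for $M=K/(\nu_0V^\gamma)$, for every large $V$.

Finally, for $L>0$ the transformation
\[
F\mapsto L^{2+\gamma}F(t/L,x,Lv),\qquad \theta\mapsto L^{-2}\theta(t/L,x)
\]
preserves \eqref{BE}--\eqref{BC} and multiplies the mass by $L^{\gamma-1}$. So every mass occurs. The choice $L=\sqrt\Theta\,V$ gives $\theta_+=1$ and a mass equal to a fixed multiple of $1/V$. This proves the last assertion. \qed

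\end{document}
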